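\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{aadef}[thm]{Definition}
\newtheorem{aprop}[thm]{Proposition}
\newtheorem{arem}[thm]{Remark}
\newenvironment{adem}[1][]%
   {\par\medskip\noindent{\bf Proof #1: }}%
   {\hfill\mbox{\rule{2mm}{3mm}}\par\medskip}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Var}{\operatorname{Var}}

\title{From the Poincar\'e inequality to the transport-chi-square inequality
with one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Jourdain's theorem that the Poincar\'e and
transport-chi-square inequalities are equivalent on the real line, with the
constant $4C$ in place of $32C$. The Poincar\'e inequality is applied once, to
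an explicit function built from the two quantile functions. The proof covers
arbitrary probability measures and uses no duality theorem, evolution equation,
Hardy inequality or smoothing of the measures. We also explain how the argument
extends to $\R^d$.
\end{abstract}

Let $\mu$ and $\nu$ be probability measures on $\R^d$. Their quadratic
Wasserstein distance is given by
$$W_2^2(\mu,\nu)=\inf\E|X-Y|^2,$$
where $(X,Y)$ ranges over the couplings of $\mu$ and $\nu$, that is, the pairs
of random vectors with respective laws $\mu$ and $\nu$. We set
$\chi_2(\nu|\mu)=\|f-1\|_{L^2(\mu)}$ if $\nu=f\mu$, and
$\chi_2(\nu|\mu)=+\infty$ if $\nu$ has no density with respect to $\mu$. The
variance
$$\Var_\mu(\varphi)=\frac12\iint(\varphi(x)-\varphi(y))^2d\mu(x)d\mu(y)
\in[0,+\infty]$$
is finite exactly when $\varphi\in L^2(\mu)$, and is then equal to
$\int\varphi^2d\mu-(\int\varphi\, d\mu)^2$.

\begin{aadef}
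For $C>0$, we consider the following two properties of $\mu$.
\begin{description}
\item[The Poincar\'e inequality] ${\cal P}(C)$: for every $C^1$ function
$\varphi:\R^d\to\R$ with bounded gradient,
$$\Var_\mu(\varphi)\leq C\int|\nabla\varphi|^2d\mu.$$
\item[The transport-chi-square inequality] ${\cal T}_\chi(C)$: for every
probability measure $\nu$ on $\R^d$,
$$W_2(\mu,\nu)\leq\sqrt C\,\chi_2(\nu|\mu).$$
\end{description}
\end{aadef}

Jourdain \cite{jo} proved that ${\cal T}_\chi(C)\Rightarrow{\cal P}(C)$ in every
dimension and that ${\cal P}(C)\Rightarrow{\cal T}_\chi(32C)$ on the line. For
the second implication, he bounds $W_2^2$ by a weighted $L^2$ distance between
distribution functions, and bounds this distance under Muckenhoupt's condition.
He then invokes the characterization of the Poincar\'e inequality by that
condition, after a Gaussian convolution has provided a positive density.

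The other proofs that we know work in any dimension and move $\nu$ to $\mu$ along
a curve of measures. Peyre \cite{pe} deduces the comparison
$W_2(\mu,\nu)\leq2\|\mu-\nu\|_{\dot H^{-1}(\mu)}$ from the Benamou--Brenier
formula, and ${\cal P}(C)$ turns this comparison into ${\cal T}_\chi(4C)$. Ledoux
\cite{le} obtains ${\cal T}_\chi(4C)$ from Kantorovich duality and the
Hamilton--Jacobi equation for the Hopf--Lax semigroup; see \cite{li} for an
account of this work and of the related note of Ding \cite{di}. Using the
diffusion semigroup of $\mu$, Liu \cite{li} reaches ${\cal T}_\chi(2C)$ when
$\mu=e^{-V}dx$ with $V$ of class $C^1$.

What we offer is a simpler proof; we do not improve on these constants. We write
down a function $\varphi$ whose increment along the quantile coupling is
essentially at least $\frac12|X-Y|^2$ and whose derivative at $X$ is at most
$|X-Y|$ in absolute value. The Cauchy--Schwarz and Poincar\'e inequalities then
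give the result in one line. The only fact about couplings that we need is that a
quantile function is non-decreasing and has the right law. Even the optimality of
the quantile coupling is not used.

\section{Main results}

The following statement contains Theorem 1.1 of \cite{jo}.

\begin{thm}\label{thequiv}
In every dimension, ${\cal T}_\chi(C)\Rightarrow{\cal P}(C)$. In dimension one,
${\cal P}(C)\Rightarrow{\cal T}_\chi(4C)$, so the two inequalities are equivalent.
\end{thm}

The same method recovers the multidimensional result of \cite{pe,le}, at the price
of a classical theorem on optimal couplings. This complement is proved in Section
\ref{secdim} and plays no part in the proof of Theorem \ref{thequiv}.

\begin{thm}\label{thdim}
For every probability measure on $\R^d$,
${\cal P}(C)\Rightarrow{\cal T}_\chi(4C)$.
\end{thm}

The test function for Theorem \ref{thequiv} is supplied by the next proposition,
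which involves no measure and is proved in Section \ref{sectest}.

\begin{aprop}\label{test}
Let $X,Y:(0,1)\to\R$ be non-decreasing, let $n\geq1$ and set $D_n=|X-Y|\wedge n$.
There is a $C^1$ function $\varphi:\R\to\R$ with bounded derivative such that,
everywhere on $(0,1)$,
\begin{equation}\label{two}
|\varphi'(X)|\leq D_n\qquad\mbox{and}\qquad
\varphi(X)-\varphi(Y)\geq\frac{n}{2(n+1)}\,D_n^2.
\end{equation}
\end{aprop}

\begin{arem}
\begin{itemize}
\item The model case is $Y=T(X)$ with $T$ continuous and non-decreasing on $\R$.
If $\varphi'(z)=z-T(z)$, then $\varphi'(X)=X-Y$ and, by monotonicity of $T$,
$$\varphi(X)-\varphi(Y)=\int_Y^X(z-T(z))\,dz\geq\int_Y^X(z-Y)\,dz
=\frac12(X-Y)^2.$$
The parameter $n$ deals at once with the possible absence of such a map, the
requirement that $\varphi'$ be bounded, and the finiteness of $W_2$.
\item In the model case, $\varphi$ is the Kantorovich potential. Its derivative
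already appears in the proof of Proposition 1.4 of \cite{jo} (arXiv numbering),
where the Cauchy--Schwarz inequality produces a factor $W_2$ that is then
cancelled. We keep this cancellation, but insert $\varphi$ directly in the
Poincar\'e inequality. Kantorovich potentials also enter functional inequalities
in the variational approach of \cite{fgj}. Formula \eqref{defv} below is an
explicit form of Minty's parametrization \cite{mi} of a monotone graph.
\end{itemize}
\end{arem}

\begin{adem}[of Theorem \ref{thequiv}]
Suppose that $d=1$ and that $\mu$ satisfies ${\cal P}(C)$. Let $\nu=f\mu$ be a
probability measure with $\chi:=\chi_2(\nu|\mu)<+\infty$. The quantile functions
$$X(u)=\inf\{x:\mu((-\infty,x])\geq u\},\qquad
Y(u)=\inf\{y:\nu((-\infty,y])\geq u\}$$
are non-decreasing and have laws $\mu$ and $\nu$ under the Lebesgue measure on
$(0,1)$. Take $\varphi$ from Proposition \ref{test}. By ${\cal P}(C)$, it belongs
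to $L^2(\mu)$, hence to $L^1(\nu)$, and we may subtract a constant so that
$\int\varphi\,d\mu=0$. By \eqref{two}, the Cauchy--Schwarz inequality and
${\cal P}(C)$,
\begin{equation}\label{line}
\frac{n}{2(n+1)}\E D_n^2\leq\E[\varphi(X)-\varphi(Y)]
=\int\varphi\,(1-f)\,d\mu
\leq\chi\sqrt{C\,\E\varphi'(X)^2}\leq\chi\sqrt{C\,\E D_n^2}.
\end{equation}
As $\E D_n^2$ is finite, this gives $\E D_n^2\leq4C(1+\frac1n)^2\chi^2$. Letting
$n\to\infty$, we get $W_2^2(\mu,\nu)\leq\E|X-Y|^2\leq4C\chi^2$ by monotone
convergence.

\medskip
Now suppose that $\mu$ satisfies ${\cal T}_\chi(C)$ on $\R^d$. As in \cite{jo}, we
follow the linearization method of Otto and Villani \cite{ov}, in a form that
needs only one derivative. Let $\varphi$ be $C^1$ with $|\nabla\varphi|\leq M$.
Assume first that $\varphi$ is bounded and centered, and put
$\sigma=\|\varphi\|_{L^2(\mu)}$. For small $\varepsilon>0$,
$\nu=(1+\varepsilon\varphi)\mu$ is a probability measure, and
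$W:=W_2(\mu,\nu)\leq\sqrt C\varepsilon\sigma$. For $\delta>0$, let $L_\delta(x)$
be the maximum of $|\nabla\varphi|$ on the closed ball with center $x$ and radius
$\delta$. Distinguishing the cases $|x-y|\leq\delta$ and $|x-y|>\delta$, we see
that
$$\varphi(y)-\varphi(x)\leq L_\delta(x)|x-y|+\frac M\delta|x-y|^2.$$
Integrate with respect to a coupling of $\mu$ and $\nu$, apply the
Cauchy--Schwarz inequality and take the infimum over couplings:
$$\varepsilon\sigma^2\leq\|L_\delta\|_{L^2(\mu)}W+\frac M\delta W^2
\leq\sqrt C\varepsilon\sigma\|L_\delta\|_{L^2(\mu)}
+\frac M\delta C\varepsilon^2\sigma^2.$$
Divide by $\varepsilon$, then let $\varepsilon\to0$ and afterwards $\delta\to0$.
By dominated convergence, $\sigma\leq\sqrt C\|\nabla\varphi\|_{L^2(\mu)}$. If
$\varphi$ is unbounded, apply this bound to the centered version of
$k\arctan(\varphi/k)$, whose gradient has norm at most $|\nabla\varphi|$. Letting
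$k\to\infty$ and using Fatou's lemma in the double integral that defines the
variance, we obtain ${\cal P}(C)$.
\end{adem}

\section{Proof of Proposition \ref{test}}\label{sectest}

For $z\in\R$, define
\begin{equation}\label{defv}
v(z)=\sup_{s\in(0,1)}\min\{n(X(s)-z),\;z-Y(s)\}.
\end{equation}
Fix $u\in(0,1)$ and write $x=X(u)$, $y=Y(u)$. When $s\leq u$, the first term in
the minimum is at most $n(x-z)$. When $s\geq u$, the second is at most $z-y$.
Together with the choice $s=u$, this shows that
\begin{equation}\label{between}
v(z)\mbox{ lies between }n(x-z)\mbox{ and }z-y\mbox{ for every }z\in\R.
\end{equation}
In particular $v$ is finite, and it is $n$-Lipschitz as a supremum of
$n$-Lipschitz functions. Let $\varphi$ be a primitive of $(-n)\vee(v\wedge n)$.
Then $\varphi$ is $C^1$ and $|\varphi'|\leq n$.

The choice $z=x$ in \eqref{between} gives $|v(x)|\leq|x-y|$, which proves the
first inequality in \eqref{two}.

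For $z$ in the segment $I$ with endpoints $x$ and $y$, both $n(x-z)$ and $z-y$
have the sign of $x-y$. By \eqref{between}, so does $\varphi'(z)$, and
$$\varphi(x)-\varphi(y)=\int_I|\varphi'(z)|\,dz
\geq\int_I\min\{n|x-z|,\;|z-y|,\;n\}\,dz.$$
The last integrand is non-negative and concave on $I$, and is at least
$\frac n{n+1}D_n(u)$ at the point $z=\frac{nx+y}{n+1}$. Its integral is therefore
at least the area of a triangle with this height and with base
$|x-y|\geq D_n(u)$. This is the second inequality in \eqref{two}.
\hfill\mbox{\rule{2mm}{3mm}}

\section{Proof of Theorem \ref{thdim}}\label{secdim}

We use two classical facts, in which $\partial\psi$ denotes the subdifferential
of $\psi$.
\begin{itemize}
\item[(a)] If $\mu$ and $\nu$ have finite second moments, there are a coupling
$(X,Y)$ of $\mu$ and $\nu$ and a proper lower semicontinuous convex function
$\psi$ such that $Y\in\partial\psi(X)$ almost surely. This is the Knott--Smith
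criterion applied to an optimal coupling (\cite{vi}, Theorems 1.3 and 2.12(i)).
\item[(b)] The Legendre transform $\Psi^*$ of a proper lower semicontinuous
strongly convex function $\Psi$ is finite and $C^1$ on $\R^d$, and
$p\in\partial\Psi(\nabla\Psi^*(p))$ for every $p$ (\cite{ro}, Sections 23 and 26).
\end{itemize}

Let $\mu$ satisfy ${\cal P}(C)$ and let $\nu=f\mu$ with
$\chi:=\chi_2(\nu|\mu)<+\infty$. The Poincar\'e inequality extends to every $C^1$
function $\varphi$. Indeed, if $\eta:\R^d\to[0,1]$ is smooth, compactly supported
and equal to $1$ at the origin, the compactly supported functions
$\varphi_k(x)=\eta(x/k^2)\,k\arctan(\varphi(x)/k)$ converge pointwise to $\varphi$
and satisfy $|\nabla\varphi_k|\leq|\nabla\varphi|+2\|\nabla\eta\|_\infty/k$, so
Fatou's lemma applies. Using this for the coordinates and then for $|x|^2$, we
find that $|x|^2\in L^2(\mu)\subset L^1(\nu)$. Hence (a) provides $(X,Y)$ and
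$\psi$, and $\E|X-Y|^2<+\infty$.

For $n\geq1$, we take as test function the following sup-convolution of the
Kantorovich potential $\frac12|\cdot|^2-\psi$, in the manner of Lasry and Lions
\cite{ll}:
$$\varphi(z)=\sup_{w\in\R^d}\Big\{\frac{|w|^2}2-\psi(w)-\frac{n+1}2|z-w|^2\Big\}
=\Psi^*((n+1)z)-\frac{n+1}2|z|^2,$$
where $\Psi=\psi+\frac n2|\cdot|^2$. By (b), $\varphi$ is $C^1$.

Let $y\in\partial\psi(x)$. Choosing $w=x$ gives
$\varphi(x)\geq\frac12|x|^2-\psi(x)$. Replacing $n+1$ by $1$ in the supremum gives
$$\varphi(y)\leq\psi^*(y)-\frac12|y|^2=\langle x,y\rangle-\psi(x)-\frac12|y|^2.$$
Consequently,
\begin{equation}\label{incr}
\varphi(x)-\varphi(y)\geq\frac12|x-y|^2.
\end{equation}
Next, set $w=\nabla\Psi^*((n+1)x)$. Then $\nabla\varphi(x)=(n+1)(w-x)$ and, by
(b), $(n+1)x-nw\in\partial\psi(w)$. The monotonicity of $\partial\psi$ yields
$\langle x-y-n(w-x),\,w-x\rangle\geq0$. Thus $n|w-x|\leq|x-y|$, that is,
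\begin{equation}\label{grad}
|\nabla\varphi(x)|\leq\Big(1+\frac1n\Big)|x-y|.
\end{equation}

By \eqref{grad} and the extended Poincar\'e inequality, $\varphi\in L^2(\mu)$.
With \eqref{incr} and \eqref{grad} in place of \eqref{two}, the chain of
inequalities \eqref{line} becomes
$$\frac12\E|X-Y|^2\leq\chi\sqrt{\Var_\mu(\varphi)}
\leq\Big(1+\frac1n\Big)\chi\sqrt{C\,\E|X-Y|^2}.$$
Letting $n\to\infty$ gives $W_2^2(\mu,\nu)\leq\E|X-Y|^2\leq4C\chi^2$.
\hfill\mbox{\rule{2mm}{3mm}}

\end{document}
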